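\documentclass[reqno,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[centering]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
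\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\allowdisplaybreaks

\title[Stability of a planar front under unbounded displacements]{Stability of a planar front under unbounded displacements in reaction-diffusion systems with a general diffusion matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a planar front of a reaction-diffusion system on $\R^d$, $d\ge2$, whose essential spectrum may touch the imaginary axis and which is spectrally stable in an exponentially weighted space. The diffusion matrix need not be scalar or invertible, and the perturbations need not be localized. We prove that every initial interface of small slope, bounded or not, keeps a small slope for all time and obeys Huygens' principle up to a logarithmic error, whose order is optimal. For bounded interfaces of any amplitude, the slope decays like $t^{-1/2}$ and the weighted norm of the remainder like $t^{-1}$. For localized perturbations we obtain algebraic decay in Sobolev norms. The system is not required to have a comparison principle.
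\end{abstract}

\maketitle

\section{Introduction}

A planar front of the reaction-diffusion system
\begin{equation}\label{RD}
u_t=D\Delta u+f(u),\qquad u(x,t)\in\R^n,\quad x\in\R^d,\quad d\ge2,
\end{equation}
is a solution $\phi(x_1-ct)$ whose profile joins two equilibria. Two kinds of neutral spectrum make it difficult to pass from its spectral stability to its nonlinear stability. The first is produced by slow bending of the interface. The second appears when the equilibrium behind the front is only marginally stable. Both occur in the combustion model
\begin{equation}\label{model}
\partial_tu_1=\Delta u_1+u_2e^{-1/u_1},\qquad \partial_tu_2=d_2\Delta u_2-a\,u_2e^{-1/u_1},
\end{equation}
where $a>0$, the reaction is switched off for $u_1\le0$, and $d_2\ge0$. The value $d_2=0$ describes a solid fuel.

Kapitula \cite{K} handled the first kind of spectrum for $D=I$ and localized perturbations. The second kind can be shifted by an exponential weight, an idea of Sattinger \cite{Sat}. Weighted and unweighted norms are then used together, as in \cite{PW}. For systems like \eqref{model} on the line this was done by Ghazaryan, Latushkin and Schecter \cite{GLS1,GLS2}. Ghazaryan, Latushkin and Yang \cite{GLY} treated both difficulties at once. They assumed $D=I$, a product-triangular reaction term, and a perturbation that is small in Sobolev norms and displaces the front by an integrable amount. They proved that the perturbation stays bounded and decays algebraically in the weighted norm. They left open the case $D\ne I$, which includes \eqref{model} for every $d_2\neq1$. Yang and Li \cite{YL} allowed unequal diffusion, but for the end states and not for the front.

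The closest recent work is that of de Rijk and van Winden \cite{RW}. They take $D$ symmetric and positive definite and both end states exponentially stable. They prove stability against perturbations that are small in $L^\infty$, with a remainder of order $t^{-1}\log t$, and they describe the interface by a viscous Hamilton--Jacobi equation. For scalar equations, results of this type had been obtained from the comparison principle \cite{MN,MNT,RR}, as had the logarithmic delay of a curved front \cite{U}. For systems, Haragus and Scheel \cite{HS} constructed particular unbounded interfaces, the almost planar corners, and studied their stability. In the related problem of periodic wave trains, large bounded phase shifts were treated in \cite{IS,AR}.

In this paper we allow marginal essential spectrum together with a general, possibly singular, diffusion matrix. We consider all initial conditions
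\[
u^0(x_1,y)=\phi(x_1-q^0(y))+v^0(x_1,y),\qquad y\in\R^{d-1},
\]
for which $\nabla q^0$ and $v^0$ are of small size $\eps$ in supremum norms (for $v^0$, with and without the weight). Nothing is assumed about the size of $q^0$. Thus V-shaped, conical and irregular interfaces are all admitted. Our main result, Theorem~\ref{main}, states that $u=\phi(x_1-ct-q(y,t))+v$, where $\nabla q$ and $v$ are $O(\eps)$ for all time. Moreover, up to an error $O(\log(2+\eps^2t))$, the region behind the front is the $ct$-neighborhood of the initial one. As far as we know, both statements are new for systems even when $D=I$ and the end states are exponentially stable.

If $q^0$ is bounded, with oscillation at most $E\ge\eps$, the weighted norm of $v$ is $O(E/t)$, however large $E$ is. For $c\ne0$ this extends the stability theorem of \cite{RW} and removes the logarithm from it. Theorem~\ref{sob} is the counterpart for general $D$ of the main theorem of \cite{GLY}, with conclusions in the same Sobolev norms. As in \cite{GLY,RW}, spectral stability is a hypothesis, and we do not verify it for \eqref{model}. We also keep a structural hypothesis on the state behind the front. Some hypothesis on that state is necessary, see Remark~\ref{nostructure}.

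The main obstacle is that the slope need not decay. Errors in the Hamilton--Jacobi approximation are then not integrable in time, and there is no maximum principle to keep the slope from growing. We proceed in three steps.
\begin{enumerate}
\item By rotation invariance, the distance from the interface to any slightly tilted planar front satisfies a mean value identity with a quadratic error.
\item The kernel of this identity may change sign, but its quadratic form is coercive. This controls an exponential moment of the distance between the interface and a solution of the eikonal equation. The device is in the spirit of the Cole--Hopf transformation and of Davies' method \cite{Da}.
\item We transfer the bound on the slope from large scales to small ones with summable losses, in the spirit of large-scale regularity theory in homogenization \cite{AL}.
\end{enumerate}

\section{Plan of the paper and notation}

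Section~\ref{s:ass} contains the hypotheses. In Section~\ref{s:spec} we remove the translational spectrum by a feedback term, and in Section~\ref{s:semi} we estimate the resulting semigroup. The mean value identity is derived in Section~\ref{s:eq}. In Section~\ref{s:HJ} it is used to compare the interface with solutions of two Hamilton--Jacobi equations. The stability theorems are proved in Section~\ref{s:stab}.

We write $z=x_1-ct$, $x=(z,y)\in\R\times\R^{d-1}$ and $X=(y,t)$. The symbol $\nabla$ is the gradient in $y$, while $\nabla_x$ and $\Delta$ act on all space variables. We put $\jb a=(1+|a|^2)^{1/2}$ and $\phi_q=\phi(z-q)$, and $\|\cdot\|_r$ is the $L^r$ norm in the space variables. For a kernel $\cK(y,t)$, we write $\cK(t)\psi$ for convolution in $y$, and $(\cK*\psi)(t)=\int_0^t\cK(t-s)\psi(s)\,ds$.

For $\alpha=(\alpha_-,\alpha_+)$, let $\gamma_\alpha$ be a smooth positive function equal to $e^{\alpha_\pm z}$ for $\pm z\ge1$. The spaces $L^2_\alpha$ and $H^k_\alpha$ are normed by $\|\gamma_\alpha U\|_{L^2}$ and $\|\gamma_\alpha U\|_{H^k}$, and $\cH=H^k(\R^d)\cap H^k_\alpha(\R^d)$. Constants $C$ depend only on the system, the front and the weight, unless a subscript shows otherwise.

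\section{Assumptions}\label{s:ass}

In the moving frame, \eqref{RD} becomes
\begin{equation}\label{sys}
u_t=D\Delta u+cu_z+f(u).
\end{equation}

\begin{hypothesis}\label{H1}
The function $f$ is of class $C^2$. The real matrix $D$ is similar to $\diag(D^{\rm d},0)$, where the eigenvalues of $D^{\rm d}$ have positive real parts. The zero block may be absent.
\end{hypothesis}

We write $U=(U^{\rm d},U^{\rm n})$ for the diffusing and nondiffusing components. The semigroup generated by $D\Delta+c\partial_z$ acts on $U^{\rm d}$ through a kernel with Gaussian bounds and on $U^{\rm n}$ as a shift. Solutions of \eqref{sys} are understood to be continuous mild solutions, bounded on compact time intervals.

\begin{hypothesis}\label{H2}
There are $c>0$ and a nonconstant solution $\phi$ of $D\phi''+c\phi'+f(\phi)=0$ such that $|\phi(z)-\phi_\pm|\le Ce^{-\omega_\pm z}$ for $\pm z\ge0$, where $\omega_-<0<\omega_+$.
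\end{hypothesis}

By the equation, the derivatives of $\phi$ obey the same bounds. We normalize so that $\phi_-=0$ and $\phi'(0)\ne0$. The linearization about the front and its transverse Fourier symbol are
\[
\cL=D\Delta+c\partial_z+df(\phi),\qquad L_\xi=D(\partial_z^2-|\xi|^2)+c\partial_z+df(\phi),\quad\xi\in\R^{d-1}.
\]

\begin{hypothesis}\label{H3}
There are $\theta>0$ and $\alpha$, with $0<\alpha_-<-\omega_-$ and $0\le\alpha_+<\omega_+$, such that on $L^2_\alpha(\R)$:
\begin{itemize}
\item[(1)] the only point of $\Sp(L_0)$ in $\{\Re\lambda\ge0\}$ is $0$, and it is an isolated, algebraically simple eigenvalue;
\item[(2)] $\Re\Sp(L_\xi)\le-\theta\min\{1,|\xi|^2\}$ for all $\xi$.
\end{itemize}
\end{hypothesis}

Condition (2), which is also used in \cite{RW}, excludes transverse instabilities. For $D=I$ it follows from (1). The eigenvalue $0$ continues to a real eigenvalue of $L_\xi$, analytic in $|\xi|^2$:
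\[
\lambda_0(\xi)=-d_\perp|\xi|^2+O(|\xi|^4),\qquad d_\perp>0.
\]

\begin{hypothesis}\label{H4}
There is a splitting $u=(u_1,u_2)\in\R^{n_1}\times\R^{n_2}$, with $n_1=0$ allowed, such that $D=\diag(D_1,D_2)$ and $f(u_1,0)=(F(u_1),0)$ for small $u_1$. With $A_2=d_{u_2}f_2(0)$, one has $\Re\Sp(A_2-rD_2)\le-\theta$ for all $r\ge0$. In addition, one of the following holds:
\begin{itemize}
\item[(a)] $F(u_1)=A_1u_1$, where $A_1$ commutes with $D_1$ and $\sup_{t\ge0}|e^{tA_1}|<\infty$;
\item[(b)] $D_1$ is scalar and $u_1\cdot F(u_1)\le0$ for small $u_1$.
\end{itemize}
\end{hypothesis}

Since $df(0)$ is block triangular, Hypothesis~\ref{H4} implies
\begin{equation}\label{marg}
\Re\Sp(df(0)-rD)\le0\qquad\text{for all }r\ge0 .
\end{equation}
Hypotheses~\ref{H1}--\ref{H4} are in force from now on.

\begin{remark}\label{examples}
The hypotheses of \cite{GLY} imply ours, with $D=I$ and alternative (a). So do those of \cite{RW} if $c>0$, with $n_1=0$, $\alpha_+=0$ and $\alpha_-$ small. The burned state of \eqref{model} satisfies Hypothesis~\ref{H4} with $F=0$ for every $d_2\ge0$. A simple system for which all four hypotheses hold is
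\[
\partial_tu_1=d_1\Delta u_1+u_2(1-u_2),\qquad \partial_tu_2=\Delta u_2+u_2(1-u_2)(u_2-a),
\]
with $d_1\ge0$, $\frac12<a<1$ and small $\alpha_-=\alpha_+>0$. Here $L_\xi$ is triangular, and its diagonal entries are a constant coefficient operator and the linearization about the Nagumo front.
\end{remark}

We shall also use the weight $\gamma=\gamma_{(\alpha_-/2,\alpha_+)}$. It satisfies
\begin{equation}\label{weights}
\gamma_\alpha\le C\gamma,\qquad\gamma\le C(1+\gamma_\alpha),\qquad\gamma_\alpha\le C\gamma^2 .
\end{equation}
The last inequality will make the nonlinearity quadratic in weighted norms alone.

\section{Spectrum and the feedback operator}\label{s:spec}

In this section and the next, $\tilde\alpha$ is either $\alpha$ or $(\alpha_-/2,\alpha_+)$, and $\tilde\gamma=\gamma_{\tilde\alpha}$. We denote by $\cX(\R)$ and $\cX(\R^d)$ the spaces of continuous functions with finite norm $\|\tilde\gamma U\|_\infty$. Let
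\[
M_\pm(\zeta,\xi)=D(\zeta^2-|\xi|^2)+c\zeta+df(\phi_\pm),\qquad\cT=c\partial_z+df^{\rm nn}(\phi),
\]
where $df^{\rm nn}$ is the diagonal block of $df$ that belongs to $U^{\rm n}$.

Since $c>0$, the equation $L_\xi V=\lambda V$ is equivalent to a first order system. Its characteristic exponents at $\pm\infty$ are the roots $\zeta$ of $\det(M_\pm(\zeta,\xi)-\lambda)=0$. We use the following standard consequences of Palmer's theorem, see \cite{Pa,Sa}, and \cite{GLS1,GLS2} for singular $D$. They hold in $L^2$ and in the supremum norm, with any weight $\gamma_a$.
\begin{itemize}
\item The operator $\lambda-L_\xi$ is Fredholm if and only if no root at $\pm\infty$ lies on the line $\Re\zeta=-a_\pm$.
\item Its index is then determined by the numbers of roots on the two sides of these lines.
\item In that case, if $V$ is in the domain and $\gamma_a(\lambda-L_\xi)V$ decays exponentially, then so does $\gamma_aV$.
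\end{itemize}

\begin{lemma}\label{l:spec}
The following assertions hold.
\begin{itemize}
\item[(1)] $\Re\Sp M_\pm(\zeta,\xi)<0$ if $\Re\zeta=-\tilde\alpha_\pm$, and $e^{t\cT}$ decays exponentially on $\cX$.
\item[(2)] On $\cX(\R)$, zero is an isolated simple eigenvalue of $L_0$, and $\lambda-L_\xi$ is invertible if $\Re\lambda\ge0$ and $(\lambda,\xi)\ne0$. The inverse is uniformly bounded for such $(\lambda,\xi)$ outside any neighborhood of the origin.
\end{itemize}
\end{lemma}

\begin{proof}
For $\Re\lambda\ge0$ the operator $\lambda-L_\xi$ is Fredholm of index zero on $L^2_\alpha$. This gives the first claim for $\tilde\alpha=\alpha$. The function $\zeta\mapsto\max\Re\Sp M_-(\zeta,\xi)$ is the logarithm of the spectral radius of $e^{M_-}$, so it is subharmonic \cite{V}. On the strip $-\alpha_-\le\Re\zeta\le0$ it is continuous and, by Hypothesis~\ref{H1}, bounded above. It is negative on the left edge, and nonpositive on the right edge by \eqref{marg}. By the Phragm\'en--Lindel\"of and strong maximum principles it is negative inside.

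Thus no root lies between the lines that belong to the two weights, and $\lambda-L_\xi$ has index zero on $\cX(\R)$. Elements of its kernel, and solutions of $L_0V=\phi'$ in $\cX(\R)$, belong to $L^2_\alpha$. The first sentence of (2) now follows from Hypothesis~\ref{H3}.

The eigenvalues of $c\zeta+df^{\rm nn}(\phi_\pm)$ are limits of eigenvalues of $M_\pm(\zeta,\xi)$ as $|\xi|\to\infty$. By Hypothesis~\ref{H3}(2) and \eqref{marg}, $\Re\Sp df^{\rm nn}(\phi_\pm)<c\tilde\alpha_\pm$. The operator $e^{t\cT}$ is the shift by $ct$, followed by the propagator of $cV'+df^{\rm nn}(\phi)V=0$ from $z+ct$ to $z$. It therefore decays exponentially in the weighted norm.

In particular, $(\lambda-\cT)^{-1}$ is uniformly bounded for $\Re\lambda\ge0$. The inverse of the diffusing diagonal block of $\lambda-L_\xi$ is $O((|\lambda|+|\xi|^2)^{-1})$ for large $|\lambda|+|\xi|$, and the off-diagonal blocks are bounded. Block elimination gives the uniform bound for large $|\lambda|+|\xi|$, and continuity gives it on compact sets.
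\end{proof}

For nonscalar $D$ the spectral projection of $L_0$ does not commute with $\cL$, which is the obstacle noted in \cite{GLY}. We use no projection. Choose a radial $\rho\in C_c^\infty(\R^d;\R^n)$ and a radial $\rho_1\in C_c^\infty(\R^{d-1};\R)$, both supported in the unit ball. Write $\rho*U=\int\rho(\cdot-x')\cdot U(x')\,dx'$, and normalize so that $(\rho*\phi')(0)=1$ and $\int\rho_1=1$. Define
\[
(\pi U)(y)=(\rho*U)(0,y),\qquad\cB U=\phi'(z)\,(\rho_1*\pi U)(y),\qquad\cA=\cL-\beta\cB,
\]
where $\beta>0$ is chosen below. The symbol of $\cA$ is $A_\xi=L_\xi-\beta\phi'b_\xi$. Here $b_\xi$ is a functional on $\cX(\R)$, analytic in $|\xi|^2$ and uniformly bounded, with $b_0(\phi')=1$. Put
\[
\Theta(\lambda,\xi)=b_\xi\big((\lambda-L_\xi)^{-1}\phi'\big).
\]

\begin{lemma}\label{l:feed}
There is $\beta>0$ such that $\lambda-A_\xi$ is invertible on $\cX(\R)$ for all $\Re\lambda\ge0$ and all $\xi$, and
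\begin{equation}\label{coer0}
\Re\frac1{1+\beta\Theta(\lambda,\xi)}\ge C^{-1}\min\{1,|\lambda|^2+|\xi|^2\},\qquad\Re\lambda\ge0,\ (\lambda,\xi)\ne0 .
\end{equation}
\end{lemma}

\begin{proof}
Near the origin, $\Theta$ is the sum of $a(\xi)/(\lambda-\lambda_0(\xi))$ and an analytic function of $(\lambda,|\xi|^2)$, where $a(\xi)=1+O(|\xi|^2)$. Also $\Theta(\lambda,0)=1/\lambda$. Hence
\[
1/\Theta=\lambda+d_\perp|\xi|^2+O\big(|\xi|^2(|\lambda|+|\xi|^2)\big).
\]
Fix a neighborhood of the origin in which $\Re(1/\Theta)\ge d_\perp|\xi|^2/2$ and $|1/\Theta|\ge|\lambda|/2$ for $\Re\lambda\ge0$. Then choose $\beta$ so that $\beta|\Theta|\le1/2$ outside it. This gives \eqref{coer0} outside. Inside, the left side of \eqref{coer0} equals $(|1/\Theta|^2+\beta\Re(1/\Theta))/|1/\Theta+\beta|^2$, and \eqref{coer0} follows again.

Since $1+\beta\Theta\ne0$, the rank one perturbation $\lambda-A_\xi$ of $\lambda-L_\xi$ is invertible for $(\lambda,\xi)\ne0$. The operator $A_0$ has index zero. If $A_0V=0$, then $L_0V=\beta b_0(V)\phi'$. Simplicity forces $b_0(V)=0$ and $V\in\operatorname{span}\phi'$, so $V=0$.
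\end{proof}

\section{Semigroup and kernel estimates}\label{s:semi}

When $D$ is singular the semigroup is not analytic. We obtain its decay from a compactness argument with limit operators. Let $\cL^{(2)}=D_2\Delta+c\partial_z+A_2$.

\begin{lemma}\label{l:semi}
There is $\nu\in(0,\beta]$ such that, for all $t\ge0$ and $x\in\R^d$,
\begin{equation}\label{semi}
\tilde\gamma(z)|(e^{t\cA}U)(x)|\le Ce^{-\nu t}\sup_{x'}e^{-\nu|x-x'|}\tilde\gamma(z')|U(x')| .
\end{equation}
The same estimate holds for $e^{t\cL^{(2)}}$ with $\tilde\gamma$ replaced by $1$.
\end{lemma}

\begin{proof}
The function $\tilde\gamma\phi'$ decays exponentially. The Dyson series therefore represents $\tilde\gamma e^{t\cA}\tilde\gamma^{-1}$ by matrix measures $\Pi_t(x,dx')$ with $\int e^{\nu_0|x-x'|}|\Pi_t(x,dx')|\le Ce^{Ct}$ for some $\nu_0>0$. It suffices to show that $e^{\cA}$ has spectral radius less than one on $\cX(\R^d)$. Indeed, then $\sup_x\int|\Pi_{t_1}|\le1/4$ for some $t_1$. H\"older's inequality gives $\sup_x\int e^{\nu|x-x'|}|\Pi_{t_1}|\le1/2$ for small $\nu$, and \eqref{semi} follows by iteration.

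Suppose the spectral radius is at least one. Boundary points of the spectrum are approximate eigenvalues, so there are $\lambda$ with $\Re\lambda\ge0$ and unit vectors $U_j$ with $(e^{\cA}-e^\lambda)U_j\to0$. For each integer $l\ge1$ we then have $U_j=e^{-l\lambda}e^{l\cA}U_j+o(1)$. For $t\le l$, the gradient of the diffusing component of $e^{t\cA}U_j$ has norm at most $C_lt^{-1/2}$. By Duhamel's formula for the other component, the gradient of $e^{l\cA}U_j-(0,e^{l\cT}U_j^{\rm n})$ has norm at most $C_l$. Since $\|e^{l\cT}\|\to0$ as $l\to\infty$, the Arzel\`a--Ascoli theorem applies to any sequence of translates of $\tilde\gamma U_j$.

Choose $x_j=(z_j,y_j)$ with $\tilde\gamma(z_j)|U_j(x_j)|\ge1/2$. We may assume $y_j=0$, and we pass to subsequences. If $z_j$ is bounded, then $U_j$ converges locally uniformly, and we put $\cA_*=\cA$. If $z_j\to\pm\infty$, then $\tilde\gamma(z_j)U_j(\cdot+x_j)$ converges locally uniformly. In that case we put $\cA_*=D\Delta+c\partial_z+df(\phi_\pm)$ and replace the weight by $e^{\tilde\alpha_\pm z}$. In each case the limit $U$ is nonzero and bounded in the weighted norm. Duhamel's formula and dominated convergence give $e^{\cA_*}U=e^\lambda U$.

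The function $e^{-\lambda t}e^{t\cA_*}U$ is periodic in $t$. One of its Fourier coefficients is a nonzero solution of $\cA_*V=\lambda'V$, with $\Re\lambda'\ge0$, that is bounded in the weighted norm. After a convolution in $y$ we may assume that $V\ne0$ has compact Fourier support in $\xi$. By Lemmas~\ref{l:spec}(1) and~\ref{l:feed}, the transverse symbol of $\lambda'-\cA_*$ has an inverse that is smooth in $\xi$. The product of this inverse with a cutoff is the Fourier transform of an operator-valued Schwartz function. Convolving the equation with that function gives $V=0$, a contradiction.

The same proof applies to $\cL^{(2)}$. Its symbol and its nondiffusing block are stable by Hypothesis~\ref{H4}.
\end{proof}

The interface will be governed by the scalar kernels
\[
\cK(t)=\beta\,\pi e^{t\cA}\big(\phi'(z)\rho_1(y)\big),\qquad\cG=\cK+\cK*\cK+\cK*\cK*\cK+\cdots,
\]
extended by zero for $t<0$. Let $G_t$ be the kernel of $e^{td_\perp\Delta_y}$, and let $m_r=\frac{d-1}2(1-\frac1r)$.

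\begin{lemma}\label{l:ker}
The kernel $\cK$ is even in $y$. For $t>0$, $i\in\{0,1\}$, $j\ge0$ and $1\le r\le\infty$,
\begin{gather}
|\nabla^j\partial_t^i\cK(X)|\le C_je^{-\nu|X|},\qquad\int\cK(t)\,dy=\beta e^{-\beta t},\qquad\int\cG(t)\,dy=\beta,\label{K1}\\
\int_{\R^d}\cK(Y)\big(1-\cos(\Xi\cdot Y)\big)\,dY\ge C^{-1}\min\{1,|\Xi|^2\},\qquad\Xi\in\R^d,\label{K2}\\
\|\nabla^j\partial_t^i\cG(t)\|_r\le C_j\jb t^{-j/2-i-m_r},\qquad\|\nabla^j(\cG(t)-\beta G_t)\|_1\le C_jt^{-j/2}\jb t^{-1}.\label{K3}
\end{gather}
A factor $|y|$ inside the norms in \eqref{K3} costs a factor $\jb t^{1/2}$ on the right.
\end{lemma}

\begin{proof}
Evenness follows from reflection symmetry. The pointwise bounds follow from \eqref{semi}, because all derivatives can be moved onto $\rho$. The Fourier--Laplace transforms are
\[
\hat\cK=\beta b_\xi\big((\lambda-A_\xi)^{-1}\phi'\big)=\frac{\beta\Theta}{1+\beta\Theta},\qquad\hat\cG=\frac{\hat\cK}{1-\hat\cK}=\beta\Theta .
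\]
Setting $\xi=0$ gives the integrals in \eqref{K1}. The left side of \eqref{K2} is $\Re(1-\hat\cK)$ at an imaginary $\lambda$, so \eqref{K2} follows from \eqref{coer0}.

For $\Re\lambda\ge-\nu/2$, the function $\hat\cK$ is analytic in $\lambda$. It and its $\xi$-derivatives are $O(\jb\lambda^{-1}\jb\xi^{-l})$ there, for every $l$. Hence, for small $\nu'>0$, the only zeros of $1-\hat\cK$ with $\Re\lambda\ge-4\nu'$ are $\lambda=\lambda_0(\xi)$ with $\xi$ small. Take a cutoff $\chi(\xi)$ that equals one where $\lambda_0\ge-2\nu'$ and is supported where $\lambda_0\ge-3\nu'$. The transform of $\cG-\cK-\cK*\cK$ is $O(|\lambda|^{-3})$. In its inversion integral, move the contour to $\Re\lambda=-4\nu'$ on the support of $\chi$, and to $\Re\lambda=-\nu'$ on that of $1-\chi$. This shows that the Fourier transform of $\cG(t)$ is $\beta\chi(\xi)a(\xi)e^{t\lambda_0(\xi)}$ plus a remainder. The remainder and its time derivative are $O(e^{-\nu't})$ in every Schwartz seminorm. Now \eqref{K3} and its weighted version follow from the scaling $\xi\mapsto\xi/\sqrt t$ and the expansions of $a$ and $\lambda_0$.
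\end{proof}

\section{The equation for the position of the front}\label{s:eq}

Put $\kappa=\min\{\nu/20,\alpha_-/2\}$. We use two small constants, $\delta_*$ and $\bar\delta\ll\delta_*$, which are chosen in this order and reduced finitely many times below.

Let $H(p)=c(\jb p-1)$. A \emph{plane of slope $p$} is a function $\ell(y,t)=\ell_0+p\cdot y+H(p)t$. Since \eqref{RD} is invariant under rotations, each plane gives an exact solution of \eqref{sys},
\[
\Phi_\ell=\phi\big((z-\ell)/\jb p\big).
\]
We locate the front in a way that is also invariant under rotations. Let $W=\rho*u-(\rho*\phi)(0)$. A function $q$ is a \emph{phase} of $u$ if $W=0$ on the graph $z=q$. For any Lipschitz $q$, put
\[
v=u-\phi_q,\qquad\|v\|_{\gamma}=\sup_x\gamma(z-q(y))|v(x)|,\qquad\fs(u,q)=\|\nabla q\|_\infty+\|v\|_\gamma .
\]
Let $W_0(z)$ be the function $W$ for $u=\phi$. Then $W_0(0)=0$ and $W_0'(0)=1$. Fix $h_0\in(0,1)$ with $W_0'\ge1/2$ on $[-h_0,h_0]$.

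\begin{lemma}\label{l:phase}
If $\fs(u,q^0)\le\eps\le\delta_*$, then $u$ has a unique phase $q$ with $|q-q^0|\le h_0$. It is smooth, and $\|q-q^0\|_\infty+\|\nabla^jq\|_\infty+\fs(u,q)\le C_j\eps$ for $j\ge1$.
\end{lemma}

\begin{proof}
On the ball of radius $3$ about $(q^0(y_0),y_0)$ we have $u=\phi(z-q^0(y_0))+O(\eps)$. So $W=W_0(z-q^0(y_0))+O(\eps)$ in every $C^j$ norm on the ball of radius $2$. Apply the implicit function theorem, and use the boundedness of $\gamma\phi'$ to estimate $\phi_q-\phi_{q^0}$.
\end{proof}

\begin{definition}
Let $0<\delta\le\bar\delta$. A solution $u$ is \emph{$\delta$-flat} on $[0,T]$ if it has a phase $q(y,t)$, continuous in $(y,t)$, such that $\fs(t):=\fs(u(t),q(t))\le\delta$ and $\|v(t)\|_\infty\le\delta_*$ for $0\le t\le T$.
\end{definition}

Let $u$ be $\delta$-flat. By \eqref{sys}, $W$ is $C^1$ in $t$, and so is $q$. Given a plane $\ell$ of slope $|p|\le\delta_*$, set
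\[
h=q-\ell,\qquad U=u-\Phi_\ell .
\]
Since $\rho$ is radial, $W_0(h/\jb p)=-(\rho*U)|_{z=q}$. Differentiate this identity and use the equation for $U_t$. For $i\le1$ and $j\ge0$ we obtain
\begin{equation}\label{local}
|\nabla^j\partial_t^ih(X)|\le C_j\sup\{|U(x,t)|:|x-(q(X),y)|\le1\}\qquad\text{if }|h(X)|\le h_0 .
\end{equation}
Horizontal planes give $|q_t|+|\nabla^2q|\le C\delta$. Hence
\[
\fm(t):=\|v(t)\|_\gamma+\|q_t(t)\|_\infty+\|\nabla^2q(t)\|_\infty+\|\nabla q(t)\|_\infty^2\le C\delta .
\]
The remainder $v$ solves
\begin{equation}\label{veq}
v_t=D\Delta v+cv_z+f(\phi_q+v)-f(\phi_q)+R_q,\qquad R_q=(q_t-\Delta_yq\,D)\phi_q'+|\nabla q|^2D\phi_q'' .
\end{equation}

Let $J_p$ be the linear map of $\R^{d-1}$ that multiplies $p$ by $\jb p$ and fixes $p^\perp$. Define
\[
\cK_p(y,s)=\jb p\,\cK\big(J_p(y+s\nabla H(p)),s\big).
\]
Then $\cK_0=\cK$, and for $|p|\le\delta_*$ and $s>0$,
\begin{equation}\label{Kp}
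\int\cK_p(y,s)\,dy=\beta e^{-\beta s},\qquad|\cK_p(Y)|+|\partial_p\cK_p(Y)|\le Ce^{-\nu|Y|/2}.
\end{equation}
The next proposition is the mean value identity. It involves $h$ but not the part of $v$ far behind the front.

\begin{proposition}\label{p:mean}
Let $u$ be $\delta$-flat on $[0,T]$ and let $X_0=(y_0,t_0)$, $0\le t_0\le T$. Let $\ell$ be a plane of slope $|p|\le\delta_*$ with $\ell(X_0)=q(X_0)$. Put $n(X)=\sup_z\gamma(z-\ell(X))|U(z,X)|$ and
\[
\Omega^2=\int_{0<t<t_0}e^{-\kappa|X-X_0|}h(X)^2\,dX,\qquad\cI=\sup_ye^{-\kappa|(y,0)-X_0|}n(y,0).
\]
Then $\Omega\le C(\delta+|p|)$ and $\cI\le C(\delta+|p|)e^{-\kappa t_0/2}$. Moreover, for $i\le1$ and $j\ge0$,
\begin{gather}
|\nabla^j\partial_t^ih(X_0)|\le C_j(\Omega+\cI),\qquad\sup_z\gamma(z-q(X_0))|v(z,X_0)|\le C(\Omega+\cI+|p|^2),\label{MV1}\\
|(\cK_p*h)(X_0)|\le C(\Omega^2+\cI).\label{MV2}
\end{gather}
\end{proposition}

\begin{proof}
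The function $h$ is $C(\delta+|p|)$-Lipschitz and vanishes at $X_0$. From $U=v+\phi_q-\Phi_\ell$ we get
\begin{equation}\label{crude}
|U|\le C(\delta_*+|h|),\qquad n\le Ce^{C|h|}(\delta+|p|^2+|h|).
\end{equation}
This gives the bounds on $\Omega$ and $\cI$. It also shows that
\[
S=\sup_{0\le t\le t_0,\,y}e^{-2\kappa|X-X_0|}n(X)<\infty .
\]

We pass to the frame of $\Phi_\ell$. Let $\mathbf n=(1,-p)/\jb p$, and let $O$ be the rotation in the plane of $e_1$ and $\mathbf n$ that takes $e_1$ to $\mathbf n$. Put $x=\ell_0e_1+O\tilde x+ct(\mathbf n-e_1)$. In the variables $(\tilde x,t)$ equation \eqref{sys} is unchanged, $\tilde z=(z-\ell)/\jb p$, and $\Phi_\ell=\phi(\tilde z)$. With the operators acting in these variables,
\begin{equation}\label{duh}
U(t)=e^{t\cA}U(0)+\int_0^te^{(t-s)\cA}\big(\beta\phi'\,(\rho_1*\sigma)+\cN\big)(s)\,ds,\qquad|\cN|\le C|U|^2 .
\end{equation}
Here $\sigma=\pi U$ is the restriction of $W$ to the plane $z=\ell$, and we regard it as a function of $X$. Since $W$ is Lipschitz in $z$ and vanishes at $z=q$, we have $|\sigma|\le C|h|$.

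The two frames have relative velocity $O(|p|)$, and $\log\big(\tilde\gamma(\jb p\tilde z)/\tilde\gamma(\tilde z)\big)$ is $C|p|^2$-Lipschitz. So \eqref{semi} remains true in the original variables, with the weight $\tilde\gamma(z-\ell)$ and with $\nu/2$ in place of $\nu$.

Let $\bar h(X)=\int_{|y'-y|\le1}|h(y',t)|\,dy'$. Then $|h|\le C(\delta_*+\bar h)$, and \eqref{crude} gives
\[
\gamma(z-\ell)|\cN|\le C\delta_*n+Ce^{C\delta_*|X-X_0|}\bar h .
\]
The value of $\rho_1*\sigma$ at $(\tilde z,\tilde y)$ is bounded by $C\bar h$ at the foot point $(0,\tilde y)$. The $y$-coordinates of these two points differ by at most $|p||\tilde z|$, and this shift is absorbed by the exponential decay of $\gamma\phi'$. Consequently the source in \eqref{duh} at time $s$, multiplied by $e^{-2\kappa|X-X_0|}\gamma(z-\ell)$, is at most
\[
C\delta_*S+C\int e^{-\kappa|(y',s)-X_0|}|h(y',s)|\,dy' .
\]
Apply \eqref{semi} with the weight $\gamma$, and then the Cauchy--Schwarz inequality. We obtain $S\le C\cI+C\delta_*S+C\Omega$, so $S\le C(\Omega+\cI)$. Together with \eqref{local} this proves \eqref{MV1}.

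Next apply $\pi$ to \eqref{duh} and evaluate at $X_0$, where $\sigma=0$. On the plane one has $\tilde y=J_p(y+t\nabla H(p))$, so the feedback term contributes $(\cK_p*\sigma)(X_0)$. For $\cN$ we now use \eqref{semi} with the weight $\gamma_\alpha$. By \eqref{weights},
\[
\gamma_\alpha(z-\ell)|\cN|\le Cn^2\le CS^2e^{4\kappa|X-X_0|}.
\]
Thus $|(\cK_p*\sigma)(X_0)|\le C(\cI+S^2)$. Finally, Taylor's formula gives
\[
0=W(q,X)=\sigma(X)+W_z(\ell,X)h+O(h^2),\qquad W_z(\ell,X)=\jb p^{-1}+O\big(Se^{2\kappa|X-X_0|}\big).
\]
Hence $|(\cK_p*h)(X_0)|\le C(\cI+S^2+\Omega^2)$. This is \eqref{MV2}, because $\cI\le1$.
\end{proof}

We record a consequence. Define
\begin{equation}\label{wdef}
w=\cK*q+e^{-\beta t}q(0),\qquad g=q-w .
\end{equation}
Solving the Volterra equation $q=\cK*q+e^{-\beta t}q(0)+g$ yields
\begin{equation}\label{wrep}
w=w^0+\cG*g,\qquad w^0(t)=e^{-\beta t}q(0)+\int_0^te^{-\beta s}\cG(t-s)q(0)\,ds .
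\end{equation}
For $\ell$ as in Proposition~\ref{p:mean}, the evenness of $\cK$ and \eqref{K1} give
\begin{equation}\label{gid}
g(X_0)=-(\cK*h)(X_0)+H(p)\int_0^{t_0}\beta se^{-\beta s}ds+e^{-\beta t_0}\big(q(X_0)-q(y_0,0)\big).
\end{equation}

\section{Comparison with Hamilton--Jacobi equations}\label{s:HJ}

On the time scale $\delta^{-2}$ we compare the phase with a solution of
\[
Q_t=d_\perp\Delta_yQ+\tfrac c2|\nabla Q|^2,
\]
the equation found in \cite{HS,RW}. On longer scales we use the eikonal equation $\varphi_t=H(\nabla\varphi)$. The solution operators are given by the Cole--Hopf and Hopf--Lax formulas
\[
V_t\psi=\frac{2d_\perp}c\log\big(G_te^{c\psi/2d_\perp}\big),\qquad S_t\psi(y)=\max_{|y'-y|\le ct}\Big(\psi(y')+\sqrt{c^2t^2-|y-y'|^2}-ct\Big).
\]
The set $\{x_1\le ct+S_t\psi\}$ is the closed $ct$-neighborhood of $\{x_1\le\psi\}$. We say that $\psi$ is of \emph{type $(P,E)$} if
\[
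|\psi(y)-\psi(y')|\le P|y-y'|+E\qquad\text{for all }y,y' .
\]
Both operators preserve order and commute with translations and with the addition of constants. So they do not increase $L^\infty$ distances, and they preserve types.

\begin{lemma}\label{l:reg}
If $\psi$ is $1$-Lipschitz and of type $(P,E)$, then
\[
\|\nabla S_t\psi\|_\infty\le P+C\sqrt{E/t},\qquad\|\nabla V_t\psi\|_\infty\le C\big(P+\min\{E,\sqrt E\}\,t^{-1/2}\big).
\]
\end{lemma}

\begin{proof}
Let $\varpi(r)=r/\sqrt{c^2t^2-r^2}$. Let $S_t\psi$ be differentiable at $y$, and let $y'$ be a maximizer, at distance $r$ from $y$. Then $|\nabla S_t\psi(y)|=\varpi(r)\le1$. Suppose that $\varpi(r)>P$. Compare $y'$ with the point of the segment $[y,y']$ whose distance $r'$ from $y$ satisfies $\varpi(r')=P$. Since $\varpi'\le C/t$ on $[0,r]$, we get
\[
E\ge\int_{r'}^r(\varpi-P)\ge C^{-1}t(\varpi(r)-P)^2 .
\]

Next, $c\sqrt t\,\nabla V_t\psi(y)$ is the mean $\bar\omega$ of the probability measure proportional to $e^{b(\omega)}G_1(\omega)\,d\omega$, where $b(\omega)=\frac c{2d_\perp}(\psi(y+\sqrt t\,\omega)-\psi(y))$. With $l=P\sqrt t$ we have $|b|\le C(l|\omega|+E)$, and the normalizing integral is at least $e^{-C(l+E)}$. If $l,E\le1$, then $|e^b-1|\le C(l+E)e^{C|\omega|}$, so $|\bar\omega|\le C(l+E)$. Otherwise Jensen's inequality gives $\exp(|\bar\omega|^2/8d_\perp)\le e^{C(1+l^2+E)}$, which suffices.
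\end{proof}

It is essential below that the coefficient of $P$ in the first bound is exactly one.

\begin{proposition}\label{p:visc}
Let $N\ge1$ and let $u$ be $\delta$-flat on $[0,T]$. Then, for $t\le\min\{T,N\delta^{-2}\}$,
\[
\|q(t)-V_tq(0)\|_\infty\le C_N\delta,\qquad\|\nabla(q(t)-V_tq(0))\|_\infty+\fm(t)\le C_N\delta\jb t^{-1/2}.
\]
\end{proposition}

\begin{proof}
In this proof $C$ may depend on $N$. Note that $\delta\le C\jb t^{-1/2}$. By \eqref{gid} and \eqref{MV2} with $p=0$,
\[
\|g(t)\|_\infty\le C(\delta^2+\delta e^{-\kappa t/2})\le C\delta\jb t^{-1/2}.
\]
By \eqref{wdef}, the quantities $\|\nabla w(t)\|_\infty$ and $\mu(t)=\|\nabla^2w(t)\|_\infty+\|w_t(t)\|_\infty$ are $O(\delta)$, uniformly in $N$. Put
\[
\bar\mu(t)=\delta\jb t^{-1/2}+\sup_{s\le t}e^{-\kappa(t-s)/4}\mu(s).
\]
Now use the plane of slope $p=\nabla w(X_0)$. For it,
\begin{equation}\label{taylor}
h(X)=g(X)-g(X_0)+\big[w(X)-w(X_0)-p\cdot(y-y_0)\big]+H(p)(t_0-t),
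\end{equation}
and therefore $\Omega+\cI\le C\bar\mu(t_0)$. So \eqref{MV1} gives
\begin{equation}\label{mmu}
\|\nabla(q-w)(t)\|_\infty+\fm(t)\le C\bar\mu(t).
\end{equation}
Also $\Omega\le C\delta$, and $|((\cK_p-\cK)*h)(X_0)|\le C\delta\Omega$ by \eqref{Kp}. Thus \eqref{MV2} and \eqref{gid} give
\begin{equation}\label{gexp}
g=\frac c{2\beta}|\nabla w|^2+g_1,\qquad\|g_1(t)\|_\infty\le C\delta\bar\mu(t)+C\delta e^{-\kappa t/2}.
\end{equation}

The kernels $\nabla^2\cG(t)$ and $\partial_t\cG(t)$ have mean zero. By Lemma~\ref{l:ker} they map a Lipschitz function $\psi$ to one bounded by $C\jb t^{-1/2}\|\nabla\psi\|_\infty$. Differentiate \eqref{wrep}, use this fact for $q(0)$ and $|\nabla w|^2$, and use \eqref{K3} for $g_1$. The boundary terms in $w_t$ are $\cG(0)g(t)$ and $e^{-\beta t}(\cG(0)-\beta)q(0)$. We find
\[
\mu(t)\le C\delta\jb t^{-1/2}+C\delta\int_0^t(t-s)^{-1/2}\bar\mu(s)\,ds .
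\]
Splitting the integral at $t/2$ shows that, for $B\ge1$,
\begin{equation}\label{gron}
\delta\int_0^t(t-s)^{-1/2}e^{-B\delta^2(t-s)}\jb s^{-1/2}ds\le CB^{-1/2}\jb t^{-1/2}.
\end{equation}
Hence $M=\sup_te^{-B\delta^2t}\jb t^{1/2}\mu(t)$ satisfies $M\le C\delta+CB^{-1/2}M$. For large $B$ this gives $\bar\mu\le C\delta\jb t^{-1/2}$, and \eqref{mmu} bounds $\fm$.

By \eqref{wrep} and \eqref{gexp},
\begin{gather*}
w=G_tq(0)+\frac c2\,G*|\nabla w|^2+e,\\
e=(w^0-G_tq(0))+\frac c{2\beta}(\cG-\beta G)*|\nabla w|^2+\cG*g_1 .
\end{gather*}
The first term of $e$ equals $e^{-\beta t}(1-G_t)q(0)+\int_0^te^{-\beta s}(\cG(t-s)-\beta G_t)q(0)\,ds$. These kernels have mean zero, and $\|\cG(t-s)-\beta G_t\|_1\le C\jb s/\jb t$. So this term is $O(\delta)$ and its gradient is $O(\delta\jb t^{-1})$. By \eqref{K3}, the second term is $O(\delta^2\log(2+t))$ and its gradient is $O(\delta^2)$. The third term is $O(\delta+\delta^2\sqrt t)$ and its gradient is $O(\delta^2+\delta\jb t^{-1/2})$. Altogether $\|e\|_\infty\le C\delta$ and $\|\nabla e\|_\infty\le C\delta\jb t^{-1/2}$.

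The function $Q=V_tq(0)$ satisfies the same integral equation with $e=0$, and $|\nabla Q|\le\delta$. Subtracting and using \eqref{gron} again, we get $\|\nabla(w-Q)\|_\infty\le C\delta\jb t^{-1/2}$. Then $\|w-Q\|_\infty\le C\delta+C\delta^2\sqrt t\le C\delta$. The bounds on $g$ and $\nabla(q-w)$ finish the proof.
\end{proof}

We turn to arbitrarily long times. The next lemma takes the place of the comparison principle.

\begin{lemma}\label{l:ent}
There is a constant $\Lambda\ge1$ with the following property. Let $u$ be $\delta$-flat on $[0,T]$, and let $b(t)$ be either $(\delta^{-2}+t)^{-1}$ or $(\delta^{-2}+T-t)^{-1}$. Let $\varphi\in C^{1,1}(\R^{d-1}\times[0,T])$ satisfy
\[
\varphi_t=H(\nabla\varphi),\qquad|\nabla\varphi|\le2\delta,\qquad|\partial_X^2\varphi|\le C_0b(t).
\]
Let $r$ be $q-\varphi$ or $\varphi-q$, and suppose that $r+\delta|y|$ is bounded above. Then, with $C$ depending also on $C_0$,
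\[
\sup_ye^{\Lambda r(y,T)}\le(2+\delta^2T)^C\,\delta^{d-1}\int e^{\Lambda r(y,0)}dy .
\]
\end{lemma}

\begin{proof}
We shall choose $\Lambda$ large and then $\bar\delta$ so that $\Lambda\bar\delta$ is small. Fix $T'\le T$. Redefine $r$ outside $[0,T']$ by
\[
r(y,t)=r(y,0)+\delta t\quad(t<0),\qquad r(y,t)=r(y,T')-\delta(t-T')\quad(t>T').
\]
Then $r$ is $C\delta$-Lipschitz on $\R^d$, and $Z=e^{\Lambda r/2}\in L^2(\R^d)$. The function $I(t)=\int Z^2dy$ satisfies $I(t-s)\le e^{C\Lambda\delta|s|}I(t)$.

Let $X=(y,t)$ with $0\le t\le T'$. Apply \eqref{MV2} at $X$ with the slope $p=\nabla\varphi(X)$. Since $\varphi_t=H(\nabla\varphi)$, the plane $\ell$ is parallel to the tangent plane of $\varphi$ at $X$. Hence $\pm h(X-Y)=r(X-Y)-r(X)+O(b(t)\jb Y^3)$ whenever the time coordinate of $X-Y$ lies in $[0,t]$. Put
\[
a=\Lambda\big(r(X-Y)-r(X)\big),\qquad\tilde b(t)=b(t)+\delta e^{-\kappa t/2}.
\]
Negative times contribute $O(\Lambda\delta e^{-\kappa t})$ to the integral on the left below, so
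\begin{equation}\label{e1}
-\int\cK_p(Y)\,a\,dY\le\frac C\Lambda\int e^{-\kappa|Y|}a^2\,dY+C\Lambda\tilde b(t).
\end{equation}
Only the last constant depends on $C_0$. For all real $a$,
\[
-a=1-e^a+2(e^{a/2}-1)^2\big(1+O(|a|)\big),\qquad a^2\le C(1+|a|)^2(e^{a/2}-1)^2 .
\]
Multiply \eqref{e1} by $Z(X)^2$. Use $|a|\le C\Lambda\delta|Y|$, and use \eqref{Kp} to replace $\cK_p$ by $\cK$ in the quadratic term. With $\eta=C(\Lambda^{-1}+\Lambda\delta)$ we obtain
\begin{gather}
Z(X)^2-\int\cK_p(Y)Z(X-Y)^2dY+\mathcal D(X)\le C\Lambda\tilde b(t)Z(X)^2,\label{e2}\\
\mathcal D(X):=\int\big(2\cK(Y)-\eta e^{-\kappa|Y|/2}\big)\big(Z(X-Y)-Z(X)\big)^2dY.\notag
\end{gather}

By Plancherel's theorem, $\int_{\R^d}\mathcal D\,dX$ is a positive multiple of
\[
\int|\hat Z(\Xi)|^2\int\big(2\cK(Y)-\eta e^{-\kappa|Y|/2}\big)\big(1-\cos(\Xi\cdot Y)\big)\,dY\,d\Xi .
\]
By \eqref{K2} this is nonnegative once $\eta$ is small. This condition fixes $\Lambda$. Moreover $|\mathcal D|\le C\Lambda^2\delta^2Z^2$, and the integral of $I$ over $\R\setminus[0,T']$ equals $(I(0)+I(T'))/(\Lambda\delta)$. Therefore
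\begin{equation}\label{e3}
\int_0^{T'}\!\!\int\mathcal D\,dy\,dt\ge-C\Lambda\delta\big(I(0)+I(T')\big).
\end{equation}

Now integrate \eqref{e2} in $y$. In the second term write $Y=(y',s)$, and replace $p=\nabla\varphi(y,t)$ by $\nabla\varphi(y-y',t)$. By \eqref{Kp} the error is $O(b(t)I(t))$. After the substitution $y\mapsto y+y'$, the integral in $y'$ is given by \eqref{Kp}. The term becomes
\[
J(t)=\int_0^\infty\beta e^{-\beta s}I(t-s)\,ds .
\]
Since $J'=\beta(I-J)$, we arrive at $\beta^{-1}J'+\int\mathcal D\,dy\le C\tilde bI$. Integrate over $[0,T']$, and use \eqref{e3} and $J=(1+O(\Lambda\delta))I$. This gives
\[
I(T')\le CI(0)+C\int_0^{T'}\tilde b(t)I(t)\,dt\qquad\text{for all }T'\le T .
\]
By Gronwall's inequality, $I(T)\le(2+\delta^2T)^CI(0)$. Finally, $e^{\Lambda r(y,T)}\le C\delta^{d-1}I(T)$, because $r$ is $C\delta$-Lipschitz.
\end{proof}

\begin{proposition}\label{p:huy}
If $u$ is $\delta$-flat on $[0,T]$, then $\|q(T)-S_Tq(0)\|_\infty\le C\log(2+\delta^2T)$.
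\end{proposition}

\begin{proof}
Let $\Psi(y,\tau)=\min_{|p|\le2\delta}(p\cdot y+\tau H(p))$. The minimizer $p_*$ is a Lipschitz function of $y/\tau$, and it is constant along rays where $|y|/\tau\ge2c\delta$. Hence $\nabla\Psi=p_*$, $\Psi_\tau=H(p_*)\in[0,2c\delta^2]$, and the second derivatives of $\Psi$ are $O(1/\tau)$. Also $\Psi(0,\tau)=0$ and
\[
\Psi(y,\tau)\le-2\delta|y|+2c\delta^2\tau .
\]
Where $|p_*|<2\delta$, we have $\Psi=\sqrt{c^2\tau^2-|y|^2}-c\tau$. Since $q(0)$ is $\delta$-Lipschitz, only slopes at most $\delta$ occur at maximizers, and so
\[
S_\tau q(0)(y)=\max_{y'}\big(q(y',0)+\Psi(y-y',\tau)\big).
\]

Fix $y_1$. First take $\varphi=q(y_1,0)+\Psi(y-y_1,\delta^{-2}+t)$ and $r=\varphi-q$. Then $r(y,0)\le2c-\delta|y-y_1|$, and Lemma~\ref{l:ent} gives
\[
q(y,T)\ge q(y_1,0)+\Psi(y-y_1,T)-C\log(2+\delta^2T).
\]
Maximizing over $y_1$ proves the lower bound.

Next let $a=S_{T+\delta^{-2}}q(0)(y_1)$, so that $q(y_1,0)\le a\le S_Tq(0)(y_1)+2c$. Take $\varphi=a-\Psi(y_1-y,\delta^{-2}+T-t)$ and $r=q-\varphi$. Then
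\[
r(y,0)\le\min\{0,\,2c(1+\delta^2T)-\delta|y-y_1|\},
\]
so $\delta^{d-1}\int e^{\Lambda r(y,0)}dy\le C(1+\delta^2T)^{d-1}$. Lemma~\ref{l:ent} gives $q(y_1,T)-a=r(y_1,T)\le C\log(2+\delta^2T)$.
\end{proof}

\section{Nonlinear stability}\label{s:stab}

\subsection{Continuation over a unit time}

\begin{lemma}\label{l:loc}
There is $C_1\ge1$ such that the following holds. Suppose that $u(t_0)$ has a phase with $\fs(t_0)\le\bar\delta$ and $\|v(t_0)\|_\infty\le\delta_*$. Then the solution and its phase continue to $[t_0,t_0+1]$, and on this interval
\[
\fs(t)\le C_1\fs(t_0),\qquad\|v(t)\|_\infty\le C_1\big(\|v(t_0)\|_\infty+\fs(t_0)\big).
\]
\end{lemma}

\begin{proof}
The function $u(t)-\phi_{q(t_0)}$ solves \eqref{veq} with $q$ frozen at time $t_0$. The forcing is $O(\fs(t_0))$ with and without the weight $\gamma(z-q(t_0))$. The logarithm of this weight is Lipschitz, and $f$ is Lipschitz on bounded sets. So Gronwall's inequality applies in each of the two norms separately. Lemma~\ref{l:phase}, with $q^0=q(t_0)$, then provides the phase.
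\end{proof}

\subsection{Bounds for the slope and the weighted norm}

\begin{proposition}\label{p:slope}
For each $\eta>0$ there are $N\ge2$, $\delta_\eta>0$ and $C_\eta\ge1$ such that the following holds. Let $u$ be $\delta$-flat on $[0,t]$, with $\delta\le\delta_\eta$.
\begin{itemize}
\item[(1)] If $t\ge3N\delta^{-2}$ and $q(0)$ is of type $(P,E)$, then $\fs(t)\le C(P+\sqrt{E/t})+\eta\delta$.
\item[(2)] For any $t$, one has $\fs(t)\le C_\eta\fs(0)+\eta\delta$.
\end{itemize}
\end{proposition}

\begin{proof}
The results of Section~\ref{s:HJ} may be applied from any initial time. By Lemma~\ref{l:reg} and Proposition~\ref{p:huy}, if $q(s)$ is of type $(P',E')$, then $q(s+\tau)$ is of type
\begin{equation}\label{step}
\big(P'+C\sqrt{E'/\tau},\ C\log(2+\delta^2\tau)\big).
\end{equation}
Let $t'=t-N\delta^{-2}$, and choose an integer $l\ge1$ with $\tau=2^{-l}t'\in[N\delta^{-2},2N\delta^{-2}]$. Divide $[0,t']$ into consecutive intervals of lengths $2^{l-1}\tau,\dots,2\tau,\tau,\tau$, and apply \eqref{step} to each. The first interval increases $P$ by at most $C\sqrt{E/t}$. A later interval, of length $2^j\tau$, follows one at most twice as long. It therefore increases $P$ by at most $C\delta\big(\log(2^{j+3}N)/(2^jN)\big)^{1/2}$. These increments are summable in $j$, so $q(t')$ is of type
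\[
\big(P+C\sqrt{E/t}+C\delta\sqrt{N^{-1}\log N},\ C\log N\big).
\]
Proposition~\ref{p:visc} on $[t',t]$ and the second bound of Lemma~\ref{l:reg} now give
\[
\fs(t)\le C\big(P+\sqrt{E/t}+\delta\sqrt{N^{-1}\log N}\big)+C_N\delta^2 .
\]
Choosing first $N$ and then $\delta_\eta$ proves (1).

For $t\ge3N\delta^{-2}$, assertion (2) is (1) with $P=\fs(0)$ and $E=0$. For smaller $t$, Proposition~\ref{p:visc} gives $\fs(t)\le\fs(0)+C_{3N}\delta\jb t^{-1/2}$. This suffices if $t\ge T_1:=(C_{3N}/\eta)^2$. If $t\le T_1$, Lemma~\ref{l:loc} gives $\fs(t)\le C_1^{T_1+1}\fs(0)$.
\end{proof}

\subsection{Bounds in the norm without weight}

The front acts on the region behind it as a source that need not decay in time. However, the source moves, so each point is exposed to it only briefly. Let $\bar\fm(t)=\sup_{s\le t}e^{-\kappa(t-s)}\fm(s)$.

\begin{proposition}\label{p:wake}
If $u$ is $\delta$-flat on $[0,T]$, then on this interval
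\[
\|v(t)\|_\infty\le C(\|v(0)\|_\infty+\delta),\qquad\|v_2(t)\|_\infty\le C\big(e^{-\kappa t}\|v(0)\|_\infty+\bar\fm(t)\big).
\]
\end{proposition}

\begin{proof}
For $z\ge q$ we have $|v|\le C\|v\|_\gamma$. It remains to estimate $\tilde v=\chi(z-q)v$, where $0\le\chi\le1$ is smooth, equals $1$ on $(-\infty,0]$ and vanishes on $[1,\infty)$. Duhamel's formula for the diffusing part of \eqref{veq}, over a time at most one, gives
\[
\gamma(z-q)|D\nabla_xv|\le C(1+t^{-1/2})\bar\fm(t).
\]
This controls the commutator of $\chi$ with $D\Delta$. Also $|f(\phi_q+v)-f(\phi_q)-f(v)|\le C|\phi_q||v|$, and $|\phi|/\gamma\le Ce^{-\kappa|z|}$ for $z\le1$. Hence
\[
\tilde v_t=D\Delta\tilde v+c\tilde v_z+\chi f(v)+\tilde R,\qquad|\tilde R|\le C(1+t^{-1/2})\bar\fm(t)e^{-\kappa|z-q|}.
\]
By Hypothesis~\ref{H4}, $\chi f_2(v)=A_2\tilde v_2+O(\delta_*|\tilde v_2|)$ and $\chi f_1(v)=\chi F(v_1)+O(|\tilde v_2|)$.

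For $a>\|v(0)\|_\infty$ let $\varrho(x,t)=ae^{-\kappa t}+\bar\fm(t)e^{-\kappa|z-q|}$. For $s\le t$ we have $\varrho(x',s)\le e^{2\kappa(|x-x'|+t-s)}\varrho(x,t)$. Lemma~\ref{l:semi} for $\cL^{(2)}$ shows that $M=\sup|\tilde v_2|/\varrho$ satisfies $M\le C+C\delta_*M$. So $|\tilde v_2|\le C\varrho$, which proves the second assertion.

It follows that $\partial_t\tilde v_1=D_1\Delta\tilde v_1+c\partial_z\tilde v_1+\chi F(v_1)+R_1$, where
\[
|R_1|\le C\big(ae^{-\kappa t}+\delta t^{-1/2}1_{t\le1}+\delta e^{-\kappa|z-q|}\big).
\]
We claim that, for some $d_1\ge0$,
\begin{equation}\label{dom}
|\tilde v_1(t)|\le C\sum_{d'\in\{0,d_1\}}\Big(e^{t(d'\Delta+c\partial_z)}|\tilde v_1(0)|+\int_0^te^{(t-s)(d'\Delta+c\partial_z)}|R_1(s)|\,ds\Big).
\end{equation}
In case (a) the semigroup is $e^{tA_1}e^{t(D_1\Delta+c\partial_z)}$, and \eqref{dom} follows from the Gaussian bounds. In case (b) it follows from Kato's inequality, since $\tilde v_1\cdot\chi F(v_1)\le0$.

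The first two terms in the bound for $R_1$ are integrable in time. For the third, let $\Sigma(\zeta)=(1+e^{\kappa'\zeta})^{-1}$, where $0<\kappa'\le\kappa$ and $8\kappa'd_1\le c$. Then $|\Sigma''|\le\kappa'|\Sigma'|$, and for small $\bar\delta$,
\begin{align*}
(\partial_t-d'\Delta-c\partial_z)\Sigma(z-q)&=(c+q_t-d'\Delta_yq)|\Sigma'|-d'(1+|\nabla q|^2)\Sigma''\\
&\ge\frac c2|\Sigma'|\ge\frac{c\kappa'}8e^{-\kappa|z-q|}.
\end{align*}
Since $0<\Sigma<1$, the scalar maximum principle bounds the contribution of the third term to \eqref{dom} by $C\delta$.
\end{proof}

\subsection{Global existence and the main theorem}

For $u=\phi_q+v$ we write $\|v\|_\alpha=\sup_x\gamma_\alpha(z-q)|v|$. By \eqref{weights}, $\|v\|_\alpha\le C\|v\|_\gamma$.

\begin{theorem}\label{main}
Assume Hypotheses~\ref{H1}--\ref{H4}, and let $d\ge2$. There are $\eps_0,C>0$ such that the following is true. Let $u^0=\phi(z-q^0(y))+v^0$, where $q^0$ is Lipschitz, $v^0$ is continuous, and
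\[
\|\nabla q^0\|_\infty+\|v^0\|_\infty+\|v^0\|_\alpha\le\eps,\qquad0<\eps\le\eps_0 .
\]
Then the solution of \eqref{sys} with $u(0)=u^0$ is global. It has the form $u=\phi(z-q(y,t))+v$, with $\|q(0)-q^0\|_\infty\le C\eps$, and for all $t\ge0$:
\begin{itemize}
\item[(1)] $\|\nabla q(t)\|_\infty+\|v(t)\|_\infty+\|v(t)\|_\alpha\le C\eps$;
\item[(2)] $\|q(t)-S_tq^0\|_\infty\le C\log(2+\eps^2t)$.
\end{itemize}
Let $q^0$ be of type $(P,E)$ with $P\ge0$ and $E\ge\eps$; the choice $P=E=\eps$ is always possible. Put $\Gamma(t)=P+\min\{E,\sqrt E\}\jb t^{-1/2}$. Then, with $C$ independent of $P$ and $E$:
\begin{itemize}
\item[(3)] $\|\nabla q(t)\|_\infty\le C\Gamma(t)$;
\item[(4)] $\|v(t)\|_\alpha+\|v_2(t)\|_\infty+\|q_t(t)\|_\infty+\|\nabla^2q(t)\|_\infty\le C\Gamma(t)\big(\Gamma(t)+\jb t^{-1/2}\big)$;
\item[(5)] if $P=0$, then $\|q(t)-V_tq^0\|_\infty\le C\eps(1+E)$.
\end{itemize}
\end{theorem}

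\begin{proof}
By \eqref{weights} and Lemma~\ref{l:phase}, $u^0$ has a phase $q(0)$ with
\[
\|q(0)-q^0\|_\infty+\fs(0)+\|v(0)\|_\infty\le\eps':=C\eps .
\]
Take $\eta=1/(2C_1)$ in Proposition~\ref{p:slope}, and put $C_2=2C_1C_\eta$ and $\delta=C_2\eps'$. Suppose that $u$ is $\delta$-flat on $[0,T]$; this is true for $T=0$. Propositions~\ref{p:slope}(2) and~\ref{p:wake} give $\fs(T)\le\delta/C_1$ and $\|v(T)\|_\infty\le C\eps$. If $\eps_0$ is small, Lemma~\ref{l:loc} shows that $u$ is $\delta$-flat on $[0,T+1]$. By induction $u$ is global and $\delta$-flat. Propositions~\ref{p:wake} and~\ref{p:huy} now give (1) and (2). The same induction, started at any time $s$, gives
\begin{equation}\label{mono}
\fs(t)\le C_2\fs(s),\qquad t\ge s .
\end{equation}

To prove (3), let $\delta_j=2^{-j}\delta$ and let $M$ be a large constant. We construct times $t_j$ and an increasing sequence $E_j$ such that $\fs\le\delta_j$ on $[t_j,\infty)$ and $q(t_j)$ is of type $(P,E_j)$. Start with $t_0=0$ and $E_0=E+\delta$. If $\delta_j<MP$, stop. Otherwise put
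\[
\cE_j=\min\{E_j,\sqrt{E_j}\},\qquad\tau_j=M^2\cE_j^2\delta_j^{-2}\ge M^2,\qquad t_{j+1}=t_j+\tau_j .
\]
Let $N$ correspond to $\eta=1/(4C_2)$ in Proposition~\ref{p:slope}. If $\tau_j\ge3N\delta_j^{-2}$, then $M\cE_j\ge1$ and hence $E_j/\tau_j\le\delta_j^2/M$. In this case Proposition~\ref{p:slope}(1) gives
\[
\fs(t_{j+1})\le CM^{-1/2}\delta_j+\delta_j/(4C_2).
\]
If $\tau_j<3N\delta_j^{-2}$, then Proposition~\ref{p:visc} and Lemma~\ref{l:reg} give
\[
\fs(t_{j+1})\le C\big(P+\cE_j\tau_j^{-1/2}\big)+C_{3N}\delta_j\tau_j^{-1/2}\le(2C+C_{3N})\delta_j/M .
\]
Fix $M$ so that $\fs(t_{j+1})\le\delta_j/(2C_2)$ in both cases. By \eqref{mono}, $\fs\le\delta_{j+1}$ on $[t_{j+1},\infty)$.

Divide $[t_j,t_{j+1}]$ into at most $1+M^2E_j$ intervals of length at most $\delta_j^{-2}$, and apply Proposition~\ref{p:visc} on each. Since $V_t$ is a semigroup that does not increase distances,
\begin{equation}\label{stage}
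\|q(t)-V_{t-t_j}q(t_j)\|_\infty\le C\delta_j(1+E_j),\qquad t_j\le t\le t_{j+1}.
\end{equation}
We may therefore take $E_{j+1}=E_j+2C\delta_j(1+E_j)$. Because $\sum\delta_j\le C\eps\le C\min\{1,E\}$, it follows that $E_j\le CE$ for all $j$. Thus $\jb{t_{j+1}}\le C\min\{E^2,E\}\delta_j^{-2}$, and $\fs(t)\le\delta_j\le C\Gamma(t)$ on $[t_j,t_{j+1}]$. If the construction stops at $j$, then $\fs\le MP$ on $[t_j,\infty)$. This proves (3). If $P=0$ it never stops, and summing \eqref{stage} proves (5).

We now know that $u$ is $\delta'$-flat on $[t/2,t]$ with $\delta'=C\min\{\eps,\Gamma(t)\}$. Apply Proposition~\ref{p:visc} on the interval of length $\min\{t/2,\delta'^{-2}\}$ that ends at $t$. This gives $\fm(t)\le C\delta'(\delta'+\jb t^{-1/2})$. Together with Proposition~\ref{p:wake}, it proves (4).
\end{proof}

The choice $q^0=0$, $P=0$, $E=\eps$ gives Lyapunov stability of the planar front.

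\begin{corollary}\label{cor}
If $\|(1+\gamma_\alpha)(u^0-\phi)\|_\infty\le\eps$ and $\eps$ is small, then for all $t\ge0$
\[
\|u(t)-\phi\|_\infty+\|q(t)\|_\infty+\jb t^{1/2}\|\nabla q(t)\|_\infty+\jb t\big(\|v(t)\|_\alpha+\|v_2(t)\|_\infty\big)\le C\eps .
\]
\end{corollary}

In the setting of \cite{RW} with $c\neq0$ one has $v=v_2$, so the whole remainder is $O(\eps/t)$.

\begin{remark}\label{sharp}
The logarithm in (2) cannot be replaced by a function of $\eps^2t$ of slower growth. Take $q^0=-\eps|y|$, $v^0=0$ and $t=s\eps^{-2}$. Then $S_tq^0(0)=0$. On the other hand, for fixed $s\ge1$, Proposition~\ref{p:visc} gives
\[
\lim_{\eps\to0}q(0,t)=\frac{2d_\perp}c\log\int G_s(y)e^{-c|y|/2d_\perp}dy=-\frac{(d-1)d_\perp}c\log s+O(1).
\]
The tilted fronts $\Phi_\ell$ show that the terms $P$ in (3) and $P^2$ in (4) are needed.
\end{remark}

\begin{remark}\label{nostructure}
Apart from Proposition~\ref{p:wake} and the bound on $e^{t\cL^{(2)}}$ used in it, Hypothesis~\ref{H4} entered only through \eqref{marg}. Suppose therefore that it is replaced by \eqref{marg}, with no further structure on $f$. Then all the bounds on $q$ and $\|v\|_\alpha$ in Theorem~\ref{main} hold for as long as $\|v\|_\infty$ stays below the fixed number $\delta_*$.

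Some nonlinear assumption is needed to ensure this for all time. If $v^0$ equals a constant for $z\le0$, then $u(-\infty,t)$ solves $\dot u=f(u)$. So (1) fails whenever $0$ is unstable for this equation, for instance if $n_1=1$ and $F(u_1)=u_1^2$. The same data with $F=0$ show that $v_1$ need not decay.
\end{remark}

\subsection{Localized perturbations}

We finish with the Sobolev norms used in \cite{GLY}. For $u^0=\phi+U^0$, let $\iota(y)=\sup\{(1+\gamma_\alpha(z))|U^0(z,y')|:z\in\R,\ |y'-y|\le1\}$.

\begin{theorem}\label{sob}
Assume Hypotheses~\ref{H1}--\ref{H4} with alternative (a). Let $k>d/2$ be an integer and let $f\in C^{k+3}$. If $E_k=\|U^0\|_{\cH}+\|\iota\|_1$ is small enough, then the solution $u=\phi_q+v$ of Theorem~\ref{main} satisfies, for all $t\ge0$ and with $C$ depending also on $k$,
\begin{gather*}
\|q(t)\|_{H^k}\le CE_k\jb t^{-\frac{d-1}4},\qquad\|\nabla q(t)\|_{H^k}\le CE_k\jb t^{-\frac{d+1}4},\\
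\|v(t)\|_{H^k_\alpha}+\|v_2(t)\|_{H^k}\le CE_k\jb t^{-\frac{d+3}4},\qquad\|v_1(t)\|_{H^k}\le CE_k .
\end{gather*}
\end{theorem}

\begin{proof}
\emph{Step 1: the phase.} Corollary~\ref{cor} applies with $\eps=CE_k$. Let $\iota^*(y)=\sup_{y'}e^{-\kappa|y-y'|/4}\iota(y')$. Then $\|\iota^*\|_r\le C\eps$ for $1\le r\le\infty$. Gronwall's inequality gives $|u-\phi|\le Ce^{Ct}\iota^*(y)$. So \eqref{local} with $\ell=0$ gives the rough bound
\begin{equation}\label{rough}
\|\nabla^j\partial_t^iq(t)\|_r\le C_j\eps e^{Ct}.
\end{equation}
With $w$ and $g$ from \eqref{wdef}, let $M(T)$ be the supremum over $t\le T$ and $r\in\{1,2,\infty\}$ of
\[
\jb t^{m_r}\Big(\|w\|_r+\jb t^{1/2}\|\nabla w\|_r+\jb t\big(\|\nabla^2w\|_r+\|w_t\|_r+\|g\|_r\big)\Big).
\]
By \eqref{rough}, $M$ is finite and continuous, and $M(0)\le C\eps$.

In Proposition~\ref{p:mean} we now have $U(0)=U^0+\phi-\Phi_\ell(0)$, and hence
\begin{equation}\label{Iloc}
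\cI\le Ce^{-\kappa t_0/2}\big(\iota^*(y_0)+|q(X_0)|+|p|\big).
\end{equation}
Take $p=0$, so that $h(X)=q(X)-q(X_0)$, and regard $\Omega$ as a function of $X_0$. Since $q=w+g$, Minkowski's inequality and interpolation give
\[
\|\Omega^2\|_r=\|\Omega\|_{2r}^2\le CM^2\jb t^{-1-2m_{2r}}\le CM^2\jb t^{-3/2-m_r}.
\]
For any $\eta>0$ we have $e^{-\kappa t/4}\|q(t)\|_r\le C_\eta\eps+\eta M$. This follows from \eqref{rough} for bounded $t$, and from the definition of $M$ for large $t$. Therefore \eqref{gid}, \eqref{MV2} and \eqref{Iloc} give
\[
\|g(t)\|_r\le C(C_\eta\eps+\eta M+M^2)\jb t^{-3/2-m_r}.
\]
Insert this in \eqref{wrep} and use \eqref{K3}, with $\|g(s)\|_1$ for $s<t/2$ and $\|g(s)\|_r$ for $s>t/2$. We get $M\le C(C_\eta\eps+\eta M+M^2)$. For small $\eta$ and $\eps$, continuity yields $M(T)\le C\eps$ for all $T$.

Now take $p=\nabla w(X_0)$. By \eqref{taylor} and \eqref{Iloc}, $\|\Omega+\cI\|_2\le C\eps\jb t^{-(d+3)/4}$. By \eqref{MV1}, the same bound holds for
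\[
\|\nabla(q-w)\|_2+\|q_t\|_{H^k}+\|\nabla^2q\|_{H^k}+\big\|\sup\nolimits_z\gamma|v|\big\|_2 .
\]
This proves the estimates for $q$ and $\nabla q$. It also shows that
\begin{equation}\label{force}
\|R_q\|_{\cH}+\|\cB v\|_{H^k_\alpha}\le C\eps\jb t^{-(d+3)/4}.
\end{equation}

\emph{Step 2: the semigroups on Sobolev spaces.} By \eqref{semi} and the Sobolev inequality on unit balls, $\|e^{t\cA}U\|_{L^2_\alpha}\le Ce^{-\nu t}\|U\|_{H^k_\alpha}$. Suppose that $e^{t\cA}U$ decays exponentially in $H^j_\alpha$, where $j<k$. Parabolic smoothing gives exponential decay of its diffusing component in $H^{j+1}_\alpha$. The explicit form of $e^{t\cT}$ shows that it decays exponentially on $H^{j+1}_\alpha$, so Duhamel's formula gives the same for the other component. By induction, $e^{t\cA}$ decays exponentially on $H^k_\alpha$.

The semigroups generated by $\cL^{(2)}$ and by $D_1\Delta+c\partial_z+A_1$ are convolutions with measures, whose total variations are exponentially decaying and bounded, respectively. They obey the same bounds on $H^k$.

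\emph{Step 3: the remainder.} Here we follow the scheme of \cite{GLS2,GLY}. We have $v\in C([0,\infty);\cH)$ and $\|v(0)\|_{\cH}\le C\eps$. Consider an interval $[0,T]$ on which $\|v\|_{H^k}\le\sqrt\eps$. Write \eqref{veq} as $v_t=\cA v+\beta\cB v+R_q+\cN_1$. Since $H^k$ is an algebra and $\|q\|_{C^k}\le C\eps$, we have $\|\cN_1\|_{H^k_\alpha}\le C\sqrt\eps\|v\|_{H^k_\alpha}$. Step 2 and \eqref{force} give the asserted bound on $\|v\|_{H^k_\alpha}$.

Next write \eqref{veq} as $v_t=(D\Delta+c\partial_z+df(0))v+R_q+\cN_2$. Hypothesis~\ref{H4}(a) and the boundedness of $\phi_q/\gamma_\alpha$ in $C^k$ give
\[
\|\cN_2\|_{H^k}\le C\|v\|_{H^k_\alpha}+C\sqrt\eps\|v_2\|_{H^k}.
\]
The equation for $v_2$ yields the bound on $\|v_2\|_{H^k}$. All sources in the equation for $v_1$ are then $O(\eps\jb t^{-(d+3)/4})$. They are integrable in time because $d\ge2$, so $\|v_1\|_{H^k}\le C\eps$. For small $\eps$ this improves the assumed bound on $\|v\|_{H^k}$, and $T$ can be taken arbitrarily large.
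\end{proof}

\begin{remark}
For $D=I$, and with a different normalization of $q$, the faster rate $t^{-(d+1)/2}$ for $v$ is obtained in \cite{GLY}. Theorem~\ref{sob} does not replace that statement. For general $D$, however, the exponent $(d+3)/4$ is already optimal for the linearized equation. Indeed, the eigenfunction for $\lambda_0(\xi)$ is $\phi'+|\xi|^2\psi+O(|\xi|^4)$, where $L_0\psi=(D-d_\perp)\phi'$. Unless $D\phi'=d_\perp\phi'$, the function $\psi$ is not a multiple of $\phi'$. A smooth packet of these modes, with nonzero amplitude at $\xi=0$, then has a component transverse to $\phi'$ of exact order $t^{-(d+3)/4}$ in $L^2_\alpha$.
\end{remark}

\end{document}
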